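\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{font=\normalfont,leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclarePairedDelimiter{\ideal}{\langle}{\rangle}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
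\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\LZ}{\mathscr{Z}}
\newcommand{\LY}{\mathscr{Y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\oo}{\mathbf{0}}

\begin{document}

\title{Denominators of $F$-jumping numbers: Euler homogeneity and a question of Schwede}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez and Teixeira described the denominator of the $F$-pure threshold of a form in two variables, and showed that it is divisible by $p$ whenever that threshold is not the log canonical threshold. We extend their theorem to any number of variables, to all $F$-jumping numbers, and to every strongly Euler-homogeneous polynomial. For products of linear forms we obtain a version valid in every characteristic. For arbitrary polynomials in two variables, we show that the divisibility holds when $p$ is congruent to $1$ modulo the denominator of the log canonical threshold. We also show that it fails for forms in three variables, and that in higher dimensions no condition $p\equiv 1 \bmod N$ restores it.
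\end{abstract}

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$, and let $f$ be a nonzero element of the ideal $\mm=\ideal{x_1,\ldots,x_n}$ of $\kk[x_1,\ldots,x_n]$. The \emph{$F$-pure threshold} of $f$ \cite{TW,MTW} is the rational number
\[
\fpt(f)=\inf\bigl\{a/p^e : f^a\in \ideal{x_1^{p^e},\ldots,x_n^{p^e}}\bigr\}.
\]
It is the first of the \emph{$F$-jumping numbers} of $f$ at the origin, the parameters at which the test ideals of $f$ change. In characteristic zero the corresponding objects are the jumping numbers of the multiplier ideals, the first of which is the \emph{log canonical threshold} $\lct(f)$.

If $f$ has rational coefficients, then the $F$-pure thresholds of its reductions $f_p$ tend to $\lct(f)$ from below \cite{HY,MTW}. The two thresholds may nevertheless differ for infinitely many $p$, and Schwede asked whether this can be read off from the denominator.

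\begin{quest}[{Schwede; see \cite{HT}}]\label{q: Schwede}
Let $f\in\QQ[x_1,\ldots,x_n]$ be nonzero and vanish at the origin. Is it true, for all $p\gg0$, that either $\fpt(f_p)=\lct(f)$ or $p$ divides the denominator of $\fpt(f_p)$?
\end{quest}

The answer is known to be positive for diagonal polynomials \cite{HerD}, for binomials \cite{HerB}, and for quasi-homogeneous polynomials with an isolated singularity \cite{BS,HNWZ}. In the last case the denominator is a power of $p$ when the thresholds differ. Hern\'andez and Teixeira \cite[Theorem~7.7]{HT} treated forms in two variables. They proved that when the thresholds differ the denominator is $kp^e$, where $e\ge1$ and $k$ divides the multiplicity of a linear factor, and they gave a variant for quasi-homogeneous polynomials in two variables. On the other hand, the answer is negative for $x^5+y^4+x^3y^2$ \cite[Example~4.5]{MTW} and for a family in three or more variables found by Canton, Hern\'andez, Schwede, and Witt \cite{CHSW}.

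In this article we isolate a property that the four positive cases share. A polynomial $f$ is \emph{strongly Euler-homogeneous} at a point $\zz\in\CC^n$ of $V(f)$ if $\theta(f)=f$ for some germ of a vector field $\theta$ vanishing at $\zz$ (see \cite{GS}). We call a jumping number \emph{non-isolated} if the locus where the multiplier ideal jumps has positive dimension at the origin.

\begin{introthm}[see Theorems~\ref{thm: main} and~\ref{thm: nonklt}]\label{intro: main}
Suppose $f\in\QQ[x_1,\ldots,x_n]$ is strongly Euler-homogeneous at all points of $V(f)$ near the origin. If $p\gg0$, then each $F$-jumping number $c$ of $f_p$ at the origin satisfies one of the following:
\begin{enumerate}[(1)]
\item $c$ is a jumping number of $f$ at the origin;
\item $c$ has denominator $kp^e$, where $e\ge1$, and $p^ec$ is a non-isolated jumping number of $f$ with denominator $k$.
\end{enumerate}
In particular, Question~\ref{q: Schwede} has a positive answer for $f$. For this last conclusion, the hypothesis is needed only at those points near the origin where the local log canonical threshold equals $\lct(f)$.
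\end{introthm}

In two variables, a non-isolated jumping number has the form $j/a$, where $a$ is the multiplicity of a factor of $f$. For an isolated singularity, it is an integer. So Theorem~\ref{intro: main} contains the descriptions of denominators recalled above, for $p\gg0$, and extends them to the higher $F$-jumping numbers. For products of linear forms we can allow every prime.

\begin{introthm}[see Theorem~\ref{thm: arrangements}]\label{intro: arrangements}
Let $f$ be a product of linear forms, in any number of variables, over a field of any characteristic $p>0$. Let $\lambda$ be the minimum of $(\codim W)/a_W$ over the flats $W$ of the associated arrangement, where $a_W$ is the multiplicity of $f$ along $W$. If $\fpt(f)\ne\lambda$, then the denominator of $\fpt(f)$ is $kp^e$, where $e\ge1$ and $k$ divides $a_W$ for some dense flat $W$ other than the intersection of all the hyperplanes.
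\end{introthm}

When $n=2$ this is the theorem of Hern\'andez and Teixeira. In two variables we can also trade the homogeneity hypothesis for a congruence.

\begin{introthm}[see Theorem~\ref{thm: curves}]\label{intro: curves}
Let $f$ be any nonzero polynomial in two variables that vanishes at the origin, over an algebraically closed field of characteristic $p>0$, and set $\lambda=\lct(f)$. Then $\fpt(f)\ge\lfloor p\lambda\rfloor/p$. If $p\equiv1$ modulo the denominator of $\lambda$, then $\fpt(f)$ is either $\lambda$ or $\lambda-\lambda/p$.
\end{introthm}

The closest estimates we know of are Musta\c{t}\u{a}'s bound $\lct(f)-\fpt(f_p)<n/p$ for $p\gg0$ \cite{Mus}, and the work of Svoray \cite{Svo}, who bounds this difference for irreducible plane curves and bounds the $F$-pure threshold of a plane curve in terms of its Milnor number.

It is natural to ask whether Theorem~\ref{intro: arrangements} has an analogue for all forms, and whether the congruence in Theorem~\ref{intro: curves} can be changed or used in all dimensions. The answers are negative.

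\begin{introthm}[see Examples~\ref{ex: quintic} and~\ref{ex: classes}, and Theorem~\ref{thm: no congruence}]\label{intro: limits}\
\begin{enumerate}[(1)]
\item Question~\ref{q: Schwede} has a negative answer for a form of degree $5$ in three variables.
\item If $1<r<b$ are coprime, then for some $f\in\QQ[x,y]$ with $\lct(f)=1/b$ the dichotomy in Question~\ref{q: Schwede} fails at infinitely many $p\equiv r\bmod b$.
\item There is a polynomial over $\QQ$ for which, for every $N$, that dichotomy fails at infinitely many $p\equiv1\bmod N$.
\end{enumerate}
\end{introthm}

Strong Euler homogeneity is not a necessary condition: if $V(f)$ has rational singularities, then $\fpt(f_p)=1$ for $p\gg0$ \cite{Hara}. We do not characterize all the polynomials for which the answer is positive. We do show that every failure is located over the closure of the set where strong Euler homogeneity fails (Theorem~\ref{thm: location}). We also characterize the quasi-homogeneous isolated singularities whose higher-order perturbations all have a positive answer (Theorem~\ref{thm: criterion}).

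The idea behind Theorems~\ref{intro: main} and~\ref{intro: arrangements} is the following. The loci where the test ideal jumps at $c,pc,p^2c,\ldots$ form an increasing chain. Suppose that an irreducible component $Z$ survives along the whole chain, and that at a generic point of $Z$ there is an automorphism multiplying $f$ by $t^d$, whose eigenvalues are powers of $t$. Frobenius raises eigenvalues to the $p$th power, and comparing eigenvalues along the chain forces $cd$ to be an integer. If $Z$ does not survive, then $p$ divides the denominator of $c$, and $Z$ is absorbed by a larger component, which governs the rest of the denominator. When $Z$ is the origin, $f$ is graded, and $c=\fpt(f)$, this amounts to comparing degrees in the Fedder-type criterion of \cite[Section~2]{CHSW}.

\subsection{Outline}

Section~\ref{s: background} collects facts about test ideals and their jump loci. Section~\ref{s: dilations} contains the comparison of eigenvalues. We apply it in a fixed characteristic in Section~\ref{s: arrangements}, and to reductions from characteristic zero in Section~\ref{s: SEH}. Section~\ref{s: curves} concerns arbitrary polynomials in two variables, and Section~\ref{s: perturbations} concerns perturbations and counterexamples.

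\subsection{Notations and conventions}

\begin{itemize}
\item The letter $q$ stands for a power of the prime $p$. From now on $\kk$ is perfect of characteristic $p$, and $R=\kk[x_1,\ldots,x_n]$. Extending the field does not change $F$-pure thresholds.
\item Denominators are taken in lowest terms. When we write one as $kp^e$, it is understood that $p\nmid k$.
\item The thresholds $\fpt$ and $\lct$ are taken at the origin. ``Near the origin'' means on a Zariski neighborhood of it.
\item \emph{Quasi-homogeneous} means homogeneous for some positive integer weights $w_i=\deg x_i$. We write $|w|=w_1+\cdots+w_n$.
\item If $Y\subseteq\Aff^n_\QQ$ is closed, then $Y_p$ is the fiber over $p$ of its closure in $\Aff^n_\ZZ$.
\end{itemize}

\section{Background}\label{s: background}

\subsection{Test ideals}

Given an ideal $I$ of $R$, let $I^{[q]}$ be the ideal generated by the $q$th powers of its elements, and let $I^{[1/q]}$ be the smallest ideal $J$ with $I\subseteq J^{[q]}$. If each generator of $I$ is expanded as $\sum_\alpha g_\alpha^qx^\alpha$, with $0\le\alpha_i<q$, then the $g_\alpha$ generate $I^{[1/q]}$ \cite[Proposition~2.5]{BMS08}. These monomials $x^\alpha$ remain a basis over the subring of $q$th powers in any localization of $R$, and in $K[[x-\zz]]$ for any perfect field $K\supseteq\kk$ and any $\zz\in K^n$. Hence the formation of $I^{[1/q]}$ commutes with extension to those rings.

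Fix a nonzero $f\in R$. For $c\ge0$, the \emph{test ideal} $\tau(f^c)$ is the value of $\ideal{f^{\lceil cq\rceil}}^{[1/q]}$ for $q\gg0$. For $c>0$, we write $\tau(f^{c-})$ for $\tau(f^{c-\varepsilon})$ with $0<\varepsilon\ll1$. We use the following facts from \cite{BMS08}.
\begin{enumerate}[(T1)]
\item The ideals $\tau(f^c)$ decrease with $c$. The \emph{$F$-jumping numbers}, those $c$ with $\tau(f^{c-})\ne\tau(f^c)$, form a discrete set of rational numbers.
\item $\tau(f^{c+1})=f\cdot\tau(f^c)$.
\item $\tau(f^{qc})^{[1/q]}=\tau(f^c)$.
\item $\tau(f^c)$ is generated by polynomials of degree at most $c\deg f$.
\end{enumerate}
If $f\in\mm$, then $\fpt(f)$ is the least $c$ with $\tau(f^c)\subseteq\mm$, and the following hold by \cite[Proposition~1.9]{MTW} and \cite[Proposition~4.3]{BMS09}.
\begin{enumerate}[(T1),resume]
\item $f^a\in\mm^{[q]}$ if and only if $a/q\ge\fpt(f)$.
\item For integers $0<a<q$, the open interval $\bigl(\frac aq,\frac a{q-1}\bigr)$ does not contain $\fpt(f)$.
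\end{enumerate}
For an $\mm$-primary ideal $\bb$, set $\ft^\bb(f)=\inf\{m/q:f^m\in\bb^{[q]}\}$. Suppose $f^a\notin\mm^{[q]}$, and let $\bb=(\mm^{[q]}:f^a)$. Since Frobenius is flat, $f^{aq'+m}\in\mm^{[qq']}$ if and only if $f^m\in\bb^{[q']}$. As in \cite[Appendix~A]{HT}, this gives
\begin{equation}\label{eq: zoom}
\fpt(f)=\frac{a+\ft^\bb(f)}{q}.
\end{equation}

\begin{defn}
The \emph{jump locus} of $c>0$ is the closed subset
\[\LZ(c)=\Supp\bigl(\tau(f^{c-})/\tau(f^c)\bigr)\]
of $V(f)$. We say that $c$ is an $F$-jumping number \emph{at the origin} if $\oo\in\LZ(c)$. An irreducible component of $\LZ(c)$ is \emph{persistent} (for $c$) if it is an irreducible component of $\LZ(qc)$ for every $q$.
\end{defn}

\begin{lem}\label{lem: persistence}
Let $c>0$ have denominator $kp^e$, and set $\xi=p^ec$.
\begin{enumerate}[(1)]
\item $\LZ(c+1)=\LZ(c)$, and $\LZ(c)\subseteq\LZ(pc)$.
\item Every component of $\LZ(\xi)$ is persistent for $\xi$.
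\item A component of $\LZ(c)$ that is also a component of $\LZ(\xi)$ is persistent for $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (T2) and (T3), after localizing. There is a $q>1$ with $(q-1)\xi\in\ZZ$. So the increasing chain $\LZ(\xi)\subseteq\LZ(p\xi)\subseteq\cdots$ is periodic, hence constant, which gives (2). It follows that $\LZ(c)\subseteq\LZ(qc)\subseteq\LZ(\xi)$ for all $q$, which gives (3).
\end{proof}

\subsection{Reduction modulo $p$}

Now let $f\in\QQ[x_1,\ldots,x_n]$ be nonzero. Its multiplier ideals $\JJ(f^\xi)$ satisfy the analogues of (T1) and (T2); see \cite[Chapter~9]{Laz}. We set
\[\LY(\xi)=\Supp\bigl(\JJ(f^{\xi-})/\JJ(f^\xi)\bigr).\]
Then $\LY(\xi+1)=\LY(\xi)$, the jumping numbers are the $\xi$ with $\LY(\xi)\ne\emptyset$, and they have a common denominator. A jumping number $\xi$ is \emph{at the origin} if $\oo\in\LY(\xi)$, and \emph{non-isolated} if moreover $\dim_\oo\LY(\xi)>0$.

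Hara and Yoshida \cite[Theorem~6.8]{HY} proved that, for each fixed rational $\xi$, the ideal $\tau(f_p^\xi)$ is the reduction of $\JJ(f^\xi)$ for $p\gg0$. If $f(\oo)=0$, then by \cite[Theorem~3.3]{MTW} and \cite[Theorem~B]{MZ} there is a constant $M$ such that
\begin{equation}\label{eq: MZ}
\lct(f)-M/p\le\fpt(f_p)\le\lct(f)\qquad(p\gg0).
\end{equation}

\begin{lem}\label{lem: comparison}
Let $N$ be a common denominator of the jumping numbers of $f$. If $p\gg0$, then the jump loci of $f_p$ satisfy $\LZ(c)\subseteq\LY(\xi)_p$ for all positive $\xi\in\frac1N\ZZ$ and all $c\in(\xi-\frac1N,\xi]$.
\end{lem}

\begin{proof}
By periodicity it suffices to treat the finitely many $\xi\le1$. For $p\gg0$, the ideals $\tau(f_p^{\xi-1/N})$ and $\tau(f_p^\xi)$ are the reductions of $\JJ(f^{\xi-})$ and $\JJ(f^\xi)$, so they agree outside $\LY(\xi)_p$. Both $\tau(f_p^{c-})$ and $\tau(f_p^c)$ lie between them.
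\end{proof}

\section{Dilations}\label{s: dilations}

\begin{defn}\label{defn: dilation}
Let $(S,\nn)$ be a formal power series ring over an algebraically closed field $K$, and let $0\ne f\in S$. A \emph{dilation} of $f$ of \emph{degree} $d\ge1$ consists of a $K$-algebra automorphism $\phi$ of $S$ and an element $t\in K^\times$, not a root of unity, such that
\begin{enumerate}[(1)]
\item the eigenvalues of $\phi$ on $\nn/\nn^2$ are integer powers of $t$, and
\item $\phi(f)=uf$, with $u\equiv t^d\bmod\nn$.
\end{enumerate}
\end{defn}

The exponents in (1) may be zero or negative. Replacing $t$ with one of its roots, we may replace $d$ with any positive multiple.

For the rest of this section, $f\in R$ is nonzero and $Z=V(P)$ is an irreducible closed subset of $V(f)$, with $P$ prime. A \emph{generic point} of $Z$ is a point $\zz\in K^n$, with $K\supseteq\kk$ algebraically closed, such that $P=\{g\in R:g(\zz)=0\}$. A dilation of $f$ \emph{along $Z$} is a dilation of $f$ in $S=K[[x-\zz]]$, for some generic point $\zz$ of $Z$.

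Fix such a dilation, and regard all ideals as ideals of $R_P$. The map $R_P\to S$ is flat and local. As $\kk$ is perfect, $Z$ is smooth at $\zz$. Thus $PS$ is prime, and $PS/\nn PS$ embeds in $\nn/\nn^2$.

Call an ideal $I$ of $R_P$ \emph{invariant} if $\phi(IS)=IS$. By flatness, invariant ideals are closed under sums, products, intersections, colons, and Frobenius powers. If $I'\subseteq I$ are invariant, then $\phi$ acts linearly on the finite-dimensional space
\[(I/I')\otimes_{R_P}K=IS/(I'S+\nn IS).\]
By the Artin--Rees lemma this is a subquotient of some $S/\nn^j$, so its eigenvalues are of the form $t^\mu$ with $\mu\in\ZZ$. We call these integers $\mu$ the \emph{weights} of $I/I'$, or of $I$ if $I'=0$. If $P$ is invariant, the \emph{conormal weight} $\nu$ of the dilation is the sum of the weights of $P$, counted with multiplicity.

\begin{lem}\label{lem: invariance}
The test ideals of $f$ are invariant. If $Z$ is a component of some $\LZ(c)$, then $P$ is invariant.
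\end{lem}

\begin{proof}
The extension of $\ideal{f^m}^{[1/q]}$ to $S$ is the smallest ideal $J$ of $S$ with $f^m\in J^{[q]}$. It is preserved by $\phi$, because $\phi(f)$ is a unit multiple of $f$. If $Z$ is a component of $\LZ(c)$, then the invariant ideal $(\tau(f^c):\tau(f^{c-}))$ of $R_P$ is $P$-primary, and $PS$ is the radical of its extension.
\end{proof}

\begin{lem}\label{lem: weights}
Suppose $P$ and $I$ are invariant.
\begin{enumerate}[(1)]
\item The weights of $f^aI$ are the numbers $ad+\mu$, with $\mu$ a weight of $I$.
\item The weights of $I^{[q]}$ are the numbers $q\mu$, with $\mu$ a weight of $I$.
\item The only weight of $(P^{[q]}:P)/P^{[q]}$ is $(q-1)\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from Definition~\ref{defn: dilation}(2). Minimal generators $g_i$ of $IS$ may be chosen so that $\phi$ acts on $IS/\nn IS$ by a triangular matrix. The $g_i^q$ minimally generate $I^{[q]}S$, and $\phi$ acts on them by the entrywise $q$th power of that matrix. This gives (2).

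For (3), choose generators $y_1,\ldots,y_h$ of $PS$ in the same way. They form part of a regular system of parameters, so $(P^{[q]}:P)S/P^{[q]}S$ is generated by $(y_1\cdots y_h)^{q-1}$. Every other monomial of degree $h(q-1)$ in the $y_i$ lies in $P^{[q]}S$. By triangularity, $\phi$ multiplies this generator, modulo $\nn$, by the $(q-1)$th power of the product of the diagonal entries, which is $t^{(q-1)\nu}$.
\end{proof}

The next result is the basis of Sections~\ref{s: arrangements} and~\ref{s: SEH}.

\begin{prop}\label{prop: key}
Let $Z$ be a persistent component of $\LZ(c)$, and suppose $f$ has a dilation of degree $d$ along $Z$, with conormal weight $\nu$. Then
\[cd=\mu+\nu\]
for some weight $\mu$ of $\tau(f^{c-})$. In particular, $cd\in\ZZ$.
\end{prop}

\begin{proof}
In $R_P$, set $A=\tau(f^{c-})$ and $B=\tau(f^c)+PA$. By Nakayama's lemma, $A/B$ is a nonzero vector space over the residue field of $R_P$. Fix $q$. By (T3),
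\[
\tau(f^{qc-})\subseteq A^{[q]},\qquad \tau(f^{qc-})\not\subseteq B^{[q]},\qquad \tau(f^{qc})\subseteq B^{[q]}.
\]
Write $qc=a+c'$, with $a\in\ZZ$ and $0<c'\le1$. As $c$ is rational, $c'$ takes finitely many values as $q$ varies. Each of them has $Z$ as a component of its jump locus, by persistence. So there is an $L$, independent of $q$, with $P^L\tau(f^{c'-})\subseteq\tau(f^{c'})$. By (T2) we get $P^L\tau(f^{qc-})\subseteq B^{[q]}$.

Let $i<L$ be the largest integer for which
\[I=P^i\tau(f^{qc-})=f^aP^i\tau(f^{c'-})\]
is not contained in $B^{[q]}$. Then $I$ is contained in $T=A^{[q]}\cap(B^{[q]}:P)$, and the inclusion induces a nonzero map
\[I/PI\longrightarrow T/B^{[q]}\]
of vector spaces over the residue field. It remains nonzero after tensoring with $K$, and it then commutes with $\phi$, since all the ideals involved are invariant. Therefore $I$ and $T/B^{[q]}$ have a weight in common.

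By Lemma~\ref{lem: weights}(1), each weight of $I$ is $ad+\beta$, where $\beta$ is a weight of $P^i\tau(f^{c'-})$. These $\beta$ range over a finite set independent of $q$.

On the other side, the flatness of Frobenius shows that $A^{[q]}/B^{[q]}$ is a free $R_P/P^{[q]}$-module. Its submodule $T/B^{[q]}$ of elements killed by $P$ is thus the image of the multiplication map from
\[\bigl((P^{[q]}:P)/P^{[q]}\bigr)\otimes_{R_P}A^{[q]}.\]
By Lemma~\ref{lem: weights}(2) and (3), each weight of $T/B^{[q]}$ is $(q-1)\nu+q\mu$, with $\mu$ a weight of $A$.

So for every $q$ we have an equation $(qc-c')d+\beta=(q-1)\nu+q\mu$, that is,
\[q\,(cd-\mu-\nu)=c'd-\beta-\nu.\]
The right side is bounded, and $\mu$ takes finitely many values. Taking $q$ large, we conclude that $cd=\mu+\nu$.
\end{proof}

\section{$F$-pure thresholds of products of linear forms}\label{s: arrangements}

In this section $\kk$ is algebraically closed, $p$ is arbitrary, and $0\ne f\in\mm$.

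\begin{prop}\label{prop: fixed p}
Suppose that along each irreducible closed set $Z$ with $\oo\in Z\subseteq V(f)$ we are given a dilation of $f$ leaving the ideal of $Z$ invariant, of degree $d_Z$ and conormal weight $\nu_Z$. Then one of the following holds:
\begin{enumerate}[(1)]
\item $\fpt(f)=\nu_Z/d_Z$ for some $Z$;
\item the denominator of $\fpt(f)$ is $kp^e$, where $e\ge1$ and $k$ divides $d_Z$ for some $Z$ of positive dimension.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c=\fpt(f)$ have denominator $kp^e$, and let $Z$ be a component of $\LZ(c)$ through the origin. Near the origin $\tau(f^{c-})$ is the unit ideal, whose only weight is $0$. So if $Z$ is persistent, then Proposition~\ref{prop: key} gives (1).

If $Z$ is not persistent, then Lemma~\ref{lem: persistence} shows that $e\ge1$, and that $Z$ is properly contained in a component $Z'$ of $\LZ(p^ec)$, which is persistent for $p^ec$. Then $\dim Z'>0$, and $p^ec\,d_{Z'}\in\ZZ$ by Proposition~\ref{prop: key}. Hence $k$ divides $d_{Z'}$.
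\end{proof}

Let $f=\ell_1^{a_1}\cdots\ell_m^{a_m}$, where the $\ell_i$ are pairwise non-proportional linear forms and $a_i\ge1$. A \emph{flat} is an intersection $W$ of one or more of the hyperplanes $V(\ell_i)$, and $a_W$ is the sum of the $a_i$ for which $\ell_i$ vanishes on $W$. The flat is \emph{dense} if those $\ell_i$ cannot be split into two nonempty sets whose spans meet only in $0$. Set
\[\lambda(f)=\min_W\frac{\codim W}{a_W}.\]
Over $\CC$ this formula computes the log canonical threshold \cite{Tei}. So if $f$ is the reduction of a polynomial $f_0$ over $\QQ$, and reduction preserves the intersection lattice and the multiplicities, then $\lambda(f)=\lct(f_0)$.

\begin{thm}\label{thm: arrangements}
If $\fpt(f)\ne\lambda(f)$, then the denominator of $\fpt(f)$ is $kp^e$, where $e\ge1$ and $k$ divides $a_W$ for some dense flat $W\ne V(\ell_1,\ldots,\ell_m)$.
\end{thm}

\begin{proof}
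After a linear change of coordinates and the removal of unused variables, we may assume that $V(\ell_1,\ldots,\ell_m)=\{\oo\}$. If $W$ is a flat of codimension $r$ with ideal $I$, then $f\in I^{a_W}$ and $I^{rq}\subseteq\mm^{[q]}$. Hence $\fpt(f)\le\lambda(f)$.

Let $Z\subseteq V(f)$ be irreducible, and let $\zz\in K^n$ be a generic point of $Z$, with $K$ large enough to contain an element $t\ne0$ that is not a root of unity. Let $\mathcal A$ be the set of the $\ell_i$ vanishing at $\zz$. Choose a minimal nonempty $\mathcal B\subseteq\mathcal A$ whose span meets the span of $\mathcal A\smallsetminus\mathcal B$ only in $0$. The flat $W=V(\mathcal B)$ contains $Z$. The $\ell_i$ vanishing on $W$ are exactly those in $\mathcal B$, and $W$ is dense by minimality.

Choose linear coordinates $y_1,\ldots,y_n$ such that $y_1,\ldots,y_r$ span the same space as $\mathcal B$, and $\mathcal A\smallsetminus\mathcal B$ lies in the span of the remaining $y_j$. Let $\phi$ multiply $y_1,\ldots,y_r$ by $t$ and fix the other coordinates. It fixes $W$ pointwise, so it acts on $S=K[[x-\zz]]$ and leaves the ideal $P$ of $Z$ invariant. It multiplies the forms in $\mathcal B$ by $t$, fixes the other forms in $\mathcal A$, and multiplies each remaining $\ell_i$ by a unit congruent to $1$ modulo $\nn$. Thus $\phi$ is a dilation of degree $a_W$. Since $y_1,\ldots,y_r\in P$ and all other weights on $\nn/\nn^2$ are zero, its conormal weight is $r=\codim W$.

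Now apply Proposition~\ref{prop: fixed p}. In case (1) we get $\fpt(f)\ge\lambda(f)$, so equality holds. In case (2) the flat $W\supseteq Z$ has positive dimension, as required.
\end{proof}

For square-free forms in two variables, $k$ is always $1$. In three variables the flats of codimension two do contribute.

\begin{exmp}
Let $f=(y^3-x^3)(z^4-x^4)$ and $p\equiv67\bmod84$. This is a product of seven distinct linear forms, and $\lambda(f)=3/7$. Set $a=(3p-5)/7$. A monomial $x^{7a-3i-4j}y^{3i}z^{4j}$ of $f^a$ lies outside $\mm^{[p]}$ only if $3i\le p-1$, $4j\le p-3$, and $3i+4j\ge2p-4$. Hence $f^a$ is congruent modulo $\mm^{[p]}$ to a nonzero multiple of $x^{p-1}y^{p-1}z^{p-3}$, and $\bb=(\mm^{[p]}:f^a)=\ideal{x,y,z^3}$.

As $f\in\ideal{x,y}^3$, we have $\ft^\bb(f)\le2/3$. For $m=2(q-1)/3$, the monomial $(xy)^{q-1}z^{4m}$ lies outside $\bb^{[q]}$. Its coefficient in $f^m$ is $\pm\binom{m}{m/2}$, which is nonzero by Lucas's theorem. So $\ft^\bb(f)=2/3$, and \eqref{eq: zoom} gives
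\[\fpt(f)=\frac{3a+2}{3p}=\frac37-\frac1{21p}.\]
The denominator is $3p$, and $3$ is the multiplicity of the flat $V(x,y)$.
\end{exmp}

The same method sharpens \cite[Theorem~8.2]{HT}, where $k$ is also allowed to involve the degrees of the variables. The smoothness hypothesis below is automatic in two variables.

\begin{thm}\label{thm: QH}
Let $f$ be quasi-homogeneous of degree $d$, with irreducible factors of multiplicities $a_1,\ldots,a_m$, and suppose $V(f)_{\mathrm{red}}$ is smooth away from the origin. Set $\lambda=\min\{|w|/d,1/a_1,\ldots,1/a_m\}$. If $\fpt(f)\ne\lambda$, then the denominator of $\fpt(f)$ is $kp^e$, where $e\ge1$ and $k$ divides some $a_i$.
\end{thm}

\begin{proof}
Polynomials of degree greater than $(q-1)|w|$ lie in $\mm^{[q]}$, as do $q$th powers of the factors of $f$. So $\fpt(f)\le\lambda$. Along the origin, $x_i\mapsto t^{w_i}x_i$ is a dilation of degree $d$ and conormal weight $|w|$. At a generic point of any other $Z\subseteq V(f)$ there are formal coordinates in which $f$ is a unit times $y_1^{a_i}$. Multiplying $y_1$ by $t$ gives a dilation of degree $a_i$ and conormal weight $1$. Now apply Proposition~\ref{prop: fixed p}.
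\end{proof}

\section{$F$-jumping numbers of strongly Euler-homogeneous polynomials}\label{s: SEH}

In this section $f\in\QQ[x_1,\ldots,x_n]$ is non-constant. Strong Euler homogeneity at a complex point $\zz$ of $V(f)$ means that $f\in\nn\cdot\ideal{\partial_1f,\ldots,\partial_nf}$, where $\nn$ is the maximal ideal at $\zz$. By faithful flatness, it does not matter whether we use the algebraic, analytic, or formal local ring. The condition is unchanged when $f$ is multiplied by a unit.

\begin{exmp}
Suppose that, in some local coordinates at $\zz$, the polynomial $f$ is a unit times a function that is homogeneous of nonzero degree for some integer weights. The corresponding Euler vector field then shows that $f$ is strongly Euler-homogeneous at $\zz$. This applies at every point of $V(f)$ in the following cases.
\begin{enumerate}[(1)]
\item Quasi-homogeneous polynomials in two variables, and those with an isolated singularity. Diagonal polynomials are of the second kind in the variables they involve.
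\item Products of linear forms and, more generally, locally quasi-homogeneous divisors.
\item Binomials $x^\alpha(ax^\beta+bx^\gamma)$, with $x^\beta$ and $x^\gamma$ coprime. If both $x^\beta$ and $x^\gamma$ vanish at $\zz$, we give suitable positive weights to the variables vanishing at $\zz$, and weight zero to the others. Otherwise $V(f)$ has normal crossings at $\zz$.
\item The polynomial $xy(x+y)(x+yz)$. We use the weights $(1,1,0)$ along the $z$-axis, and there are normal crossings elsewhere.
\end{enumerate}
\end{exmp}

We first turn vector fields into dilations. The passage to a rational semisimple part is due to Saito \cite{Sai}.

\begin{lem}\label{lem: Saito}
If $f$ is strongly Euler-homogeneous at $\zz$, then there is a $d\ge1$ with the following property. For each transcendental $t\in\CC$, there is a dilation $(\phi,t)$ of $f$ in $S=\CC[[x-\zz]]$ with $\phi(f)=t^df$.
\end{lem}

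\begin{proof}
Let $\theta$ be a derivation with $\theta(S)\subseteq\nn$ and $\theta(f)=f$. The generalized eigenspaces $V_\alpha$ of $\theta$ on $S/\nn^j$ satisfy $V_\alpha V_\beta\subseteq V_{\alpha+\beta}$, and they are compatible as $j$ varies. Each $\alpha$ that occurs is a sum of eigenvalues $\alpha_1,\ldots,\alpha_n$ of $\theta$ on $\nn/\nn^2$. Choose a $\QQ$-linear map $\rho\colon\CC\to\QQ$ with $\rho(1)=1$, and choose $d\ge1$ with $d\rho(\alpha_i)\in\ZZ$ for all $i$. Multiplication by $t^{d\rho(\alpha)}$ on $V_\alpha$ defines compatible automorphisms of the rings $S/\nn^j$. Their limit is the required $\phi$, because the image of $f$ lies in $V_1$.
\end{proof}

A component of a jump locus in characteristic $p$ need not be the reduction of anything in characteristic zero. So we need dilations along \emph{all} subvarieties, with a single degree.

\begin{prop}\label{prop: spreading}
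Let $Y\subseteq V(f)$ and $\Sigma$ be closed subsets of $\Aff^n_\QQ$, and suppose $f$ is strongly Euler-homogeneous at every complex point of $Y\smallsetminus\Sigma$. Then there is an $N$ such that, for $p\gg0$, the polynomial $f_p$ has a dilation of degree $N$ along every irreducible closed $Z\subseteq Y_p$ not contained in $\Sigma_p$.
\end{prop}

\begin{proof}
We use Noetherian induction on $Y$. Since degrees may be replaced with a common multiple, we may assume that $Y$ is irreducible and not contained in $\Sigma$. Let $\zz\in\CC^n$ be a generic point of $Y$ over $\QQ$. Let $m$ be a common denominator of the coefficients of $f$, and set $B=\ZZ[1/m,z_1,\ldots,z_n]$. Then $\Spec B$ is the closure of $Y$ in affine space over $\ZZ[1/m]$. Choose $t\in\CC$ transcendental over $B$, and set $g(x)=f(\zz+x)\in B[x]$.

By Lemma~\ref{lem: Saito} there is a tuple $y\in\CC[[x]]^n$ with $y(\oo)=\oo$ and
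\begin{equation}\label{eq: functional}
g(y)=t^dg(x),
\end{equation}
whose Jacobian matrix at $\oo$ has characteristic polynomial $\prod_i(X-t^{\mu_i})$, with $\mu_i\in\ZZ$. Equation \eqref{eq: functional} is polynomial in $x$ and $y$. By Artin approximation \cite[Theorem~1.10]{Art}, it has a solution in the henselization of $\CC[x]$ at the origin that agrees with $y$ modulo $\ideal{x}^2$. Replace $y$ with that solution. The $y_i$ are now regular functions on an \'etale neighborhood of the origin. This neighborhood, its marked point, and the functions $y_i$ descend to a finitely generated $B[t,t^{-1}]$-subalgebra $B'$ of $\CC$. Consequently $y\in B'[[x]]^n$.

By Chevalley's theorem, the image of $\Spec B'\to\Spec B[t]$ contains the open set where some nonzero $h\in B[t]$ does not vanish. Let $b\in B$ be a nonzero coefficient of $h$. For $p\gg0$, any $Z\subseteq Y_p$ on which $b$ vanishes lies in $Y'_p$, where $Y'$ is the proper closed subset of $Y$ cut out by $b$. Such $Z$ are covered by the induction hypothesis.

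Otherwise $Z$ corresponds to a prime $\mathfrak p$ of $B$ with $b\notin\mathfrak p$. Then $h\notin\mathfrak pB[t]$, so $\mathfrak pB[t]$ is the contraction of a prime $\mathfrak q$ of $B'$. Let $K$ be an algebraically closed field containing $B'/\mathfrak q$. The image of $\zz$ in $K^n$ is a generic point of $Z$, and the image of $t$ is transcendental over $\FF_p$. Equation \eqref{eq: functional} and the formula for the characteristic polynomial persist over $K$. So the substitution $x\mapsto y$ defines a dilation of $f_p$ of degree $d$ along $Z$.
\end{proof}

The following theorem places no hypothesis on $f$.

\begin{thm}\label{thm: location}
Let $\Sigma\subseteq\Aff^n_\QQ$ be a closed set containing every complex point of $V(f)$ at which $f$ is not strongly Euler-homogeneous. Then the following holds for $p\gg0$. Let $c$ be an $F$-jumping number of $f_p$ with denominator $kp^e$, and let $Z$ be a component of $\LZ(c)$ not contained in $\Sigma_p$. Then $\xi=p^ec$ is a jumping number of $f$, and $Z$ lies in an irreducible closed subset $Z'$ of $\LY(\xi)_p$, with $Z'\ne Z$ if $e\ge1$.
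\end{thm}

\begin{proof}
Take $N$ as in Proposition~\ref{prop: spreading}, for $Y=V(f)$. Enlarge it to a common denominator of the jumping numbers of $f$, and assume that $p\nmid N$. By Lemma~\ref{lem: persistence}, $Z$ lies in a component $Z'$ of $\LZ(\xi)$, which is persistent for $\xi$. As $Z'\not\subseteq\Sigma_p$, Proposition~\ref{prop: key} gives $N\xi\in\ZZ$. Lemma~\ref{lem: comparison} now gives $Z'\subseteq\LY(\xi)_p$. In particular $\LY(\xi)\ne\emptyset$.

If $Z'=Z$, then $Z$ is persistent for $c$, by Lemma~\ref{lem: persistence}(3). Proposition~\ref{prop: key} then gives $Nc\in\ZZ$, so $e=0$.
\end{proof}

\begin{thm}\label{thm: main}
Suppose $f(\oo)=0$ and $f$ is strongly Euler-homogeneous at all complex points of $V(f)$ near the origin. Let $p\gg0$, and let $c$ be an $F$-jumping number of $f_p$ at the origin, with denominator $kp^e$.
\begin{enumerate}[(1)]
\item If $e=0$, then $c$ is a jumping number of $f$ at the origin.
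\item If $e\ge1$, then $p^ec$ is a non-isolated jumping number of $f$.
\end{enumerate}
In particular, if $\fpt(f_p)\ne\lct(f)$, then the denominator of $\fpt(f_p)$ is $kp^e$, where $e\ge1$ and $k$ is the denominator of a non-isolated jumping number of $f$.
\end{thm}

\begin{proof}
We may choose $\Sigma$ in Theorem~\ref{thm: location} to miss the origin, and then $\oo\notin\Sigma_p$ for $p\gg0$. There are only finitely many sets $\LY(\xi)$. So for $p\gg0$, if the origin is not in $\LY(\xi)$, or is an isolated point of it, then the same is true of $\LY(\xi)_p$. Applying Theorem~\ref{thm: location} to a component of $\LZ(c)$ through the origin gives (1) and (2). Finally, $\lct(f)$ is the least jumping number at the origin, and $\fpt(f_p)\le\lct(f)$. So in case (1) with $c=\fpt(f_p)$ the two thresholds are equal.
\end{proof}

\begin{rem}
The exponent $e$ is bounded independently of $p$. Indeed, $c,pc,\ldots,p^ec$ are distinct modulo $\ZZ$, so they yield $e+1$ distinct $F$-jumping numbers in $(0,1]$. By (T4), the corresponding test ideals are determined by their elements of degree at most $\deg f$. Hence $e<\binom{n+\deg f}{n}$.
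\end{rem}

For Question~\ref{q: Schwede} alone, much less is needed. Near the origin, $\LY(\lct(f))$ is the set of points at which the local log canonical threshold equals $\lct(f)$.

\begin{thm}\label{thm: nonklt}
Suppose $f(\oo)=0$, and set $\lambda=\lct(f)$. If $f$ is strongly Euler-homogeneous at all complex points of $\LY(\lambda)$ near the origin, then Question~\ref{q: Schwede} has a positive answer for $f$.
\end{thm}

\begin{proof}
Take $N$ as in Proposition~\ref{prop: spreading}, for $Y=\LY(\lambda)$ and a set $\Sigma$ missing the origin, and enlarge it as before. For $p\gg0$, the number $c=\fpt(f_p)$ lies in $(\lambda-\frac1N,\lambda]$, and $\LZ(c)\subseteq Y_p$ by Lemma~\ref{lem: comparison}. Suppose $p$ does not divide the denominator of $c$. Then a component of $\LZ(c)$ through the origin is persistent, and Proposition~\ref{prop: key} gives $Nc\in\ZZ$. As $N\lambda\in\ZZ$, it follows that $c=\lambda$.
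\end{proof}

This applies, for instance, to any quasi-homogeneous polynomial whose log canonical threshold is attained only at the origin, whatever its other singularities.

We end with a consequence for Bernstein--Sato theory. Bitoun \cite{Bit} showed that the Bernstein--Sato roots of $f_p$ are the negatives of its $F$-jumping numbers in $(0,1]$ with denominator prime to $p$. The negative of each jumping number of $f$ in $(0,1]$ is a root of the Bernstein--Sato polynomial $b_f$ \cite[Theorem~B]{ELSV}. Theorem~\ref{thm: location}, with $\Sigma=\emptyset$, thus gives the following; see \cite{TXZ} for related results on quasi-homogeneous isolated singularities.

\begin{cor}
If $f$ is strongly Euler-homogeneous at every complex point of $V(f)$, then for $p\gg0$ every Bernstein--Sato root of $f_p$ is a root of $b_f$. \qed
\end{cor}

\section{$F$-pure thresholds of arbitrary polynomials in two variables}\label{s: curves}

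In this section $\kk$ is algebraically closed, $p$ is arbitrary, and $0\ne f\in\ideal{x,y}\subseteq\kk[x,y]$. Let $\pi\colon X\to\Aff^2$ be a composition of $r$ blow-ups of points lying over $V(f)$, such that the divisor $D=\sum m_jE_j$ of $f\circ\pi$ has simple normal crossing support $E=\sum E_j$. If $\kappa_j$ is the order of $dx\wedge dy$ along $E_j$, then
\[\lct(f)=\min\{(\kappa_j+1)/m_j:\oo\in\pi(E_j)\}.\]
One has $\fpt(f)\le\lct(f)$ \cite{HW}. For a polynomial over $\QQ$, reducing a resolution modulo $p\gg0$ shows that its reductions have the same log canonical threshold as it does.

We use the logarithmic Cartier operator in the manner of Hara \cite{Hara}. What is special here is that, at integer exponents, the required vanishing holds for every $p$.

\begin{lem}\label{lem: vanishing}
$H^1(X,\Omega^1_X(\log E))=0$.
\end{lem}

\begin{proof}
If $\sigma\colon X'\to X''$ is the blow-up of a point, with exceptional curve $\Gamma$, then there is an exact sequence $0\to\sigma^*\Omega^1_{X''}\to\Omega^1_{X'}\to\Omega^1_\Gamma\to0$. By induction, $\dim_\kk H^1(X,\Omega^1_X)\le r$. Now consider the residue sequence
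\[0\to\Omega^1_X\to\Omega^1_X(\log E)\to\textstyle\bigoplus_j\OO_{E_j}\to0.\]
Its connecting map sends $1\in H^0(\OO_{E_j})$ to the class of $E_j$, up to sign. The intersection matrix of the $r$ exceptional curves has determinant $\pm1$, so their classes are linearly independent over $\kk$. The connecting map is therefore surjective. Each $E_j$ is affine or a projective line, so $H^1(\OO_{E_j})=0$, and the lemma follows.
\end{proof}

For rational $c>0$, define an ideal $J(c)$ of $\kk[x,y]$ by
\[J(c)\,dx\wedge dy=H^0\bigl(X,\omega_X(E-\lceil cD\rceil)\bigr).\]
This makes sense because $E-\lceil cD\rceil\le0$. If $c\le\lct(f)$, then $J(c)\not\subseteq\mm$. If $m$ is a positive integer, then $mD-E\ge(m-1)D$, so $J(m)\subseteq\ideal{f^{m-1}}$.

\begin{prop}\label{prop: Cartier}
$J(m)^{[1/p]}=J(m/p)$ for every positive integer $m$.
\end{prop}

\begin{proof}
Let $\Car$ be the Cartier operator on rational $2$-forms, and let $F$ be the absolute Frobenius. We claim that the sequence of coherent sheaves
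\begin{multline*}
F_*\bigl(\Omega^1_X(\log E)(-mD)\bigr)\xrightarrow{\ d\ }F_*\bigl(\omega_X(E-mD)\bigr)\\
\xrightarrow{\ \Car\ }\omega_X(E-\lceil mD/p\rceil)\to0
\end{multline*}
is exact. We check this in formal coordinates $s,u$ in which $mD$ is defined by $s^\alpha u^\beta$, up to a unit. The middle term is topologically spanned by the forms
\[\eta_{ij}=s^iu^j\,\frac{ds}s\wedge\frac{du}u,\qquad i\ge\max\{\alpha,1\},\quad j\ge\max\{\beta,1\}.\]
If $p$ divides both $i$ and $j$, then $\Car(\eta_{ij})=\eta_{i/p,\,j/p}$, and these forms span the last term. Otherwise $\Car(\eta_{ij})=0$, and $\eta_{ij}$ is a nonzero multiple of $d(s^iu^j\,du/u)$ or of $d(s^iu^j\,ds/s)$. This proves the claim.

Since $D$ is principal, Lemma~\ref{lem: vanishing} shows that the first term has no $H^1$. The fibers of $\pi$ have dimension at most one, so $H^1(X,-)$ is right exact on coherent sheaves. Hence $H^1(X,\ker\Car)=0$, and $\Car$ is surjective on global sections. Finally, $\Car(I\,dx\wedge dy)=I^{[1/p]}\,dx\wedge dy$ for every ideal $I$.
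\end{proof}

\begin{thm}\label{thm: curves}
Set $\lambda=\lct(f)$ and $a=\lfloor p\lambda\rfloor$. Then $a/p\le\fpt(f)\le\lambda$. If $p\lambda-a\le\lambda$, then $\fpt(f)$ is either $\lambda$ or $a/p$. In particular, if $(p-1)\lambda\in\ZZ$, then either $\fpt(f)=\lambda$, or $\fpt(f)=\lambda-\lambda/p$ and its denominator is $p$.
\end{thm}

\begin{proof}
For the lower bound we may assume that $a\ge1$. Repeated use of Proposition~\ref{prop: Cartier} gives, for every $q$,
\[J(a/p)=J(aq)^{[1/pq]}\subseteq\ideal{f^{aq-1}}^{[1/pq]}.\]
As $J(a/p)\not\subseteq\mm$, we have $f^{aq-1}\notin\mm^{[pq]}$. By (T5), $\fpt(f)>(aq-1)/pq$ for all $q$, so $\fpt(f)\ge a/p$.

If $\lambda=1$, then this shows that $\fpt(f)=1$. Suppose $\lambda<1$ and $p\lambda-a\le\lambda$. Then $0<a<p$ and $\lambda\le a/(p-1)$, so (T6) leaves only the values $a/p$ and $\lambda$. (This use of (T6) follows \cite{Mus}.) If $(p-1)\lambda\in\ZZ$, then $a=(p-1)\lambda$, which gives the last assertion.
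\end{proof}

\section{Perturbations and counterexamples}\label{s: perturbations}

The examples of \cite{MTW} and \cite{CHSW} arise by adding one monomial of higher degree to a diagonal polynomial. The next lemma extracts the mechanism behind them.

\begin{lem}\label{lem: perturb}
Let $g\in R$ be quasi-homogeneous of degree $d$, and set $\lambda=|w|/d$. Suppose $g^a\in\mm^{[q]}$, where $p\nmid a$ and $a<(q-1)\lambda$. Let $h$ be a monomial such that $(x_1\cdots x_n)^{q-1}/h$ is a monomial occurring in $g^{a-1}$. Then
\[\deg h=d\bigl(1+(q-1)\lambda-a\bigr)>d\qquad\text{and}\qquad\fpt(g+h)=\frac a{q-1}.\]
Such an $h$ exists whenever $g^{a-1}\notin\mm^{[q]}$.
\end{lem}

\begin{proof}
The formula for $\deg h$ and the last assertion are immediate. The product $g^{a-1}h$ has degree $(q-1)|w|$, and $g^{a-i}h^i$ has larger degree for $i\ge2$. So modulo $\mm^{[q]}$ we have $(g+h)^a\equiv ag^{a-1}h$, which is a nonzero multiple of $(x_1\cdots x_n)^{q-1}$. Thus $(\mm^{[q]}:(g+h)^a)=\mm$, and \eqref{eq: zoom} gives $q\fpt(g+h)=a+\fpt(g+h)$.
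\end{proof}

Let $g\in\QQ[x_1,\ldots,x_n]$ be quasi-homogeneous of degree $d\ge|w|$, with an isolated singularity. Then $\lct(g)=\lambda\coloneqq|w|/d$. By \cite{HNWZ}, or Theorem~\ref{thm: QH}, for $p\gg0$ either $\fpt(g_p)=\lambda$ or its denominator is a power of $p$ greater than $1$. A \emph{perturbation} of $g$ is a polynomial $f=g+h$ over $\QQ$ in which all monomials of $h$ have degree greater than $d$. The part of lowest degree of $f^m$ is $g^m$, so $\fpt(g_p)\le\fpt(f_p)\le\lambda$, and hence $\lct(f)=\lambda$.

\begin{thm}\label{thm: criterion}
For $g$ as above, the following are equivalent.
\begin{enumerate}[(1)]
\item Question~\ref{q: Schwede} has a positive answer for every perturbation of $g$.
\item For all $p\gg0$, either $\fpt(g_p)=\lambda$, or $\fpt(g_p)\ge\lambda-\lambda/q$, where $q$ is the denominator of $\fpt(g_p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2), and let $f$ be a perturbation. If $\fpt(g_p)=\lambda$, then $\fpt(f_p)=\lambda$. Otherwise $\fpt(g_p)=a/q$ with $\lambda\le a/(q-1)$, and (T6) shows that $\fpt(f_p)$ is $a/q$ or $\lambda$.

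Conversely, suppose that for infinitely many $p$ we have $\fpt(g_p)=a/q$, with $p\nmid a$ and $a<(q-1)\lambda$. By (T5), Lemma~\ref{lem: perturb} applies at each such prime. It gives a monomial $h$ with $g_p^{a-1}h\notin\mm^{[q]}$ and $\fpt(g_p+h)=a/(q-1)<\lambda$. Differentiating the relation $g_p^a\in\mm^{[q]}$ shows that $h$ is not in the Jacobian ideal of $g_p$. That ideal contains a fixed power of $\mm$ for all $p\gg0$, so there are finitely many possibilities for $h$. One of them occurs for infinitely many $p$, and (1) fails for $g+h$.
\end{proof}

\begin{exmp}\label{ex: quintic}
We homogenize the example of \cite{MTW}. Let $p\equiv19\bmod20$ and $a=(9p-11)/20$. A monomial $x^{5i}y^{4j}$ lies outside $\ideal{x^p,y^p}$ exactly when $i\le(p-4)/5$ and $j\le(p-3)/4$, and these bounds add up to $a-1$. So Lemma~\ref{lem: perturb} applies to $x^5+y^4$ and $h=x^3y^2$. With its proof, it shows that $f=x^5+y^4+x^3y^2$ satisfies $\fpt(f_p)=a/(p-1)$, and that $(xy)^{p-1}$ occurs in $f_p^a$. Now let
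\[G=x^5+y^4z+x^3y^2.\]
The monomial $(xy)^{p-1}z^{(p-3)/4}$ occurs in $G_p^a$, so $\fpt(G_p)\ge a/(p-1)$ by (T5) and (T6). Conversely, $f_p^m\in\ideal{x^q,y^q}$ implies $G_p^m\in\ideal{x^q,y^q}$, so $\fpt(G_p)\le\fpt(f_p)$. Therefore
\[\fpt(G_p)=\frac{9p-11}{20(p-1)}<\frac9{20}=\lct(G),\]
where the last equality follows from \eqref{eq: MZ}. Thus Question~\ref{q: Schwede} has a positive answer for all forms in $n$ variables if and only if $n\le2$.
\end{exmp}

\begin{exmp}\label{ex: classes}
Let $1<r<b$ be coprime, and set
\[g=x^{b+1}+y^{b(b+1)},\qquad h=x^{b-1}y^{(b+1)(r+1)-2}.\]
Here $\lambda=1/b$. There are infinitely many primes with $p\equiv r\bmod b$ and $p\equiv-1\bmod(b+1)$. Take a large one, and set $a=(p-r)/b<(p-1)\lambda$. If $x^{(b+1)i}y^{b(b+1)j}\notin\mm^{[p]}$, then
\[i+j\le\frac{p-b}{b+1}+\frac{p-1}{b(b+1)}=\frac pb-\frac{b^2+1}{b(b+1)}<\frac pb-\frac{b-1}b\le a.\]
So $g_p^a\in\mm^{[p]}$. The integers $i=\frac{p-b}{b+1}$ and $j=\frac{p+1-(b+1)(r+1)}{b(b+1)}$ add up to $a-1<p$, so $(xy)^{p-1}/h$ occurs in $g_p^{a-1}$. By Lemma~\ref{lem: perturb},
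\[\fpt(g_p+h)=\frac{p-r}{b(p-1)}<\frac1b=\lct(g+h).\]
Hence, for curves with log canonical threshold $1/b$, the class of $1$ is the only unit class modulo $b$ in which the dichotomy of Question~\ref{q: Schwede} always holds.
\end{exmp}

We conclude by showing that, in higher dimensions, the class of $1$ fails for every modulus at once.

\begin{thm}\label{thm: no congruence}
There is a polynomial $f$ over $\QQ$, with $\lct(f)=1$, having the following property. For every $N$ there are infinitely many primes $p\equiv1\bmod N$ such that $\fpt(f_p)<1$ and $(p-1)\fpt(f_p)\in\ZZ$.
\end{thm}

\begin{proof}
We first choose a curve with many non-ordinary reductions, using standard facts on complex multiplication \cite{Shi}. Let $E=\QQ\bigl(\sqrt{-3-\sqrt2}\bigr)$. This is a quartic CM field whose Galois closure $\widetilde E$ has dihedral group of order $8$. Complex conjugation is the nontrivial central element, and is therefore a commutator. Let $\mathcal P$ be the set of sufficiently large primes whose Frobenius element in $\widetilde E$ is complex conjugation. That element is trivial on $\widetilde E\cap\QQ(\zeta_N)$. So by Chebotarev's theorem, $\mathcal P$ contains infinitely many $p\equiv1\bmod N$ for each $N$.

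An abelian surface over $\overline\QQ$ with complex multiplication by $E$ is simple, since $E$ has no imaginary quadratic subfield. Up to isogeny it is principally polarized, and hence is the Jacobian of a genus two curve
\[v^2=H(s),\qquad H(s)=\prod_{i=1}^6(s-\alpha_i),\]
with distinct $\alpha_i\in\overline\QQ$. Let $L$ be a Galois number field containing the $\alpha_i$, over which the action of $E$ is defined. Reduce the curve at a prime of $L$ above $p\in\mathcal P$. The Frobenius endomorphism of the Jacobian is an element $\varpi\in E$ such that $\varpi\overline\varpi$ is the cardinality of the residue field. Every prime of $E$ above $p$ is fixed by conjugation, so $\varpi$ and $\overline\varpi$ have the same valuation there. The reduction is thus supersingular, and in particular not ordinary. Writing $H^{(p-1)/2}=\sum c_is^i$ in characteristic $p$, this means that the Cartier--Manin matrix is singular \cite{Yui}:
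\begin{equation}\label{eq: Cartier-Manin}
c_{p-1}c_{2p-2}-c_{p-2}c_{2p-1}=0.
\end{equation}

Next, let $\gamma=\prod_{i=1}^6(x-\alpha_iy+\alpha_i^2z)$. Any three of these linear forms are independent, so $\lct(\gamma)=1/2$. In the reduction above, $\gamma^{(p-1)/2}$ has degree $3(p-1)$, so it is congruent to $\delta\cdot(xyz)^{p-1}$ modulo $\mm^{[p]}$ for some scalar $\delta$. For the same reason of degree,
\[\Car\bigl(\gamma(x,y,1)^{(p-1)/2}\,dx\wedge dy\bigr)=\delta^{1/p}\,dx\wedge dy.\]
The Cartier operator commutes with the separable substitution $x=su$, $y=s+u$, which turns $\gamma(x,y,1)$ into $H(s)H(u)$. Hence
\[\Car\bigl((u-s)(H(s)H(u))^{(p-1)/2}\,ds\wedge du\bigr)=\delta^{1/p}(u-s)\,ds\wedge du.\]
Comparing the coefficients of $u\,ds\wedge du$ shows that $\delta$ is the left side of \eqref{eq: Cartier-Manin}. So $\gamma^{(p-1)/2}\in\mm^{[p]}$.

To descend to $\QQ$, let $\omega_1,\ldots,\omega_l$ be a basis of $L$, and let $G$ be the norm from $L$ to $\QQ$ of $\gamma\bigl(\sum\omega_jx_j,\sum\omega_jy_j,\sum\omega_jz_j\bigr)$. It is a form of degree $6l$ in $3l$ variables. After an invertible linear change of variables over $L$, it is the product of the conjugates of $\gamma$, in disjoint sets of variables. So $\lct(G)=1/2$, and $G_p^{(p-1)/2}\in\mm^{[p]}$ for $p\in\mathcal P$.

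Let $g$ be the sum of two copies of $G$ in disjoint sets of variables. It is a form of degree $n=6l$ in $n$ variables. Log canonical thresholds add, up to a maximum of $1$, under such sums \cite[Proposition~8.21]{Kol}, so $\lct(g)=1$. Each term in the binomial expansion of $g^{p-2}$ contains one copy of $G$ to a power at least $(p-1)/2$. Hence $g_p^{p-2}\in\mm^{[p]}$ for $p\in\mathcal P$.

For such $p$, let $a\le p-2$ be the least integer with $g_p^a\in\mm^{[p]}$. By (T5) and \eqref{eq: MZ}, we have $p-a\le M$. Lemma~\ref{lem: perturb} provides a monomial $h$ of degree $n(p-a)\le nM$ with $\fpt(g_p+h)=a/(p-1)<1$. Choose increasing primes $p_m\in\mathcal P$ with $p_m\equiv1\bmod m!$. One monomial $h$ serves for infinitely many $m$, and we set $f=g+h$. Along those primes $a/(p-1)\to1$, so $\lct(f)=1$. For each $N$, all but finitely many of them are congruent to $1$ modulo $N$.
\end{proof}

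\end{document}
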